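# Squark threshold corrections to all orders and the coexistence of phases in the MSSM finite-temperature Higgs potential

Claude

*Autonomous unpublished manuscript*

**Abstract**

The one-loop quark and squark corrections to the MSSM two-doublet potential are studied without expanding in the Higgs fields or in the temperature. A matrix inequality shows that trilinear couplings, of any size, phase and flavor structure, can only lower the combination of curvatures which must be non-negative when a symmetric and a broken minimum coexist. If the squark mass parameters exceed $cT$, where $c\approx2.56$, this combination is negative wherever the squarks are not tachyonic. The quark-squark sector then cannot produce a first-order transition from the symmetric phase, whatever $m_{H^\pm}$, $A_{t,b}$, $\mu$ and the Higgs quartic couplings are. The result covers all field directions in the Yukawa approximation. With third-generation $D$-terms it covers ${\rm tg}\beta\ge1$, under mild conditions on the Yukawa couplings. The constant $c$ is the best possible one which is independent of the quartic couplings. The weak barrier due to gauge bosons is not removed by this argument.

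## 1 Introduction

Generation of the baryon asymmetry at the electroweak scale requires a period when two phases of the plasma coexist [1]. In the Standard Model there is instead a crossover near $T=160$ GeV [2]. What has to be added is seen in the one-field model $U=\frac12m_0^2\varphi^2-ET\varphi^3+\frac14\lambda\varphi^4+\kappa\varphi^6$. The curvature $m_r^2=U''(v)$ at an extremum $v>0$ obeys

$$m_r^2+2m_0^2=3ETv+12\kappa v^4 . \tag{1}$$

If both $0$ and $v$ are minima, the left side is non-negative. One therefore needs a cubic term from light bosons, or a positive sextic term which stabilizes a negative quartic coupling [3].

In the minimal supersymmetric model (MSSM) the cubic term can be supplied by a light stop. This case has been studied with resummed potentials [4], by dimensional reduction and on the lattice [5], and it is in conflict with the LHC data [6]. In the limit of one light stop, mixing is known to reduce the cubic term [4].

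Large threshold corrections were examined by Dolgopolov, Dubinin and Rykova [7]. They calculated the quartic parameters $\lambda_{1,\dots,7}(T)$ at nonzero $A_{t,b}$ and $\mu$, and defined four bifurcation sets of the two-doublet potential. They observed numerically that the regions of a first-order transition are usually associated with a light stop. Catastrophes of types $A_3$ and $A_5$ were subsequently constructed in [8], and the dimension-six thresholds at $T=0$ were obtained in [9]. Truncation at a fixed dimension can, however, misrepresent the minima, as was shown at $T=0$ in [10].

These analyses rest on expansions or on parameter scans. They leave open whether large trilinear couplings can build a barrier out of the whole series of higher operators. Below this question is answered for the potential

$$U(\Phi,T)=U_0+U_{\tilde q}+U_q . \tag{2}$$

Here $U_0$ is any gauge-invariant polynomial of degree four in the doublets $\Phi_{1,2}$, whose coefficients may be complex and temperature-dependent. The terms $U_{\tilde q}$ and $U_q$ are the complete squark and quark loops. The fourth-order terms of $U_{\tilde q}$ are the threshold corrections considered in [7].

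In section 2 the analogue of the right side of (1) is bounded for an arbitrary squark mass matrix. In section 3 the bound is compared with the quark loop, and the consequences for the bifurcation sets are derived. Three auxiliary estimates are proved in the Appendix.

## 2 Squark corrections at finite temperature to all orders

With $\int_{B,F}=T\sum_n\int d{\bf k}/(2\pi)^3$ and $P^2={\bf k}^2+\omega_n^2$, the loops are

$$U_{\tilde q}=N_c\int_B{\rm Tr}\ln(P^2+{\cal M}),\qquad U_q=-2N_c\sum_q\int_F\ln(P^2+x_q). \tag{3}$$

The frequencies are $\omega_n=2\pi nT$ for bosons and $\omega_n=(2n+1)\pi T$ for fermions. The $x_q$ are the field-dependent squared quark masses, and the Yukawa couplings are taken to be nonzero. Along a ray $s\Phi$ in field space the quark masses squared are $s^2x_q$, and the squark mass-squared matrix is

$${\cal M}(s)=M_0+s\Gamma+s^2\Lambda . \tag{4}$$

The Hermitian matrices $M_0$, $\Gamma$ and $\Lambda$ contain the soft masses, the trilinear terms ($A_{t,b}$, $\mu$) and the quartic terms, respectively. They need not commute. The element $-1$ of $SU(2)$ makes ${\cal M}(-s)$ unitarily equivalent to ${\cal M}(s)$, so the potential is even in $s$.

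Throughout, $M_0>0$ and ${\cal M}(1)>0$. In other words, the squarks are not tachyonic at the origin or at $\Phi$. Nothing is assumed about the points in between. The estimates are made for each frequency separately, so field-independent screening masses [11] may be included in $M_0$.

**The combination of curvatures** which generalizes (1) is

$${\cal D}f=f''(1)-3f'(1)+2f''(0),\qquad f(s)=U(s\Phi). \tag{5}$$

The operator ${\cal D}$ annihilates $1$, $s^2$ and $s^4$. Consequently ${\cal D}U$ is independent of $U_0$ and of the counterterms, and the integrands in (3) fall as $P^{-6}$ after ${\cal D}$ is applied.

Up to terms constant and linear in $y$, one has $\int d{\bf k}\,(2\pi)^{-3}\ln({\bf k}^2+y)=-y^{3/2}/6\pi$. Hence

$${\cal D}U_{\tilde q}=\frac{N_cT}{6\pi}\sum_nQ(M_0+\omega_n^2,\Gamma,\Lambda),\qquad Q(M_0,\Gamma,\Lambda)=-{\cal D}W,\quad W(s)={\rm Tr}\,{\cal M}(s)^{3/2}. \tag{6}$$

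Sign properties of the related function ${\rm Tr}|A+sB|^3$ were established by Heinävaara [12]. The inequality required here is a different one, and it is derived directly.

**Derivatives of the trace.** Let $R>0$ have eigenvalues $r_i$, and let $C$ be Hermitian, with elements $C_{ij}$ in the eigenbasis of $R$. Define

$$\langle C\rangle_R=\sum_{ij}\frac{|C_{ij}|^2}{r_i+r_j}=\max_{Y=Y^\dagger}\left[2\,{\rm Tr}\,CY-2\,{\rm Tr}\,RY^2\right]. \tag{7}$$

The second form follows by completing the square, and the maximum is reached at $\{R,Y\}=C$. From the first form,

$$\langle\{R,Y\}+C\rangle_R=2\,{\rm Tr}\,RY^2+2\,{\rm Tr}\,CY+\langle C\rangle_R .$$

The derivative of the square root satisfies $\{{\cal M}^{1/2},({\cal M}^{1/2})'\}={\cal M}'$, so

$$W'=\tfrac32{\rm Tr}\,{\cal M}^{1/2}{\cal M}',\qquad W''=\tfrac32\langle{\cal M}'\rangle_{{\cal M}^{1/2}}+3\,{\rm Tr}\,{\cal M}^{1/2}\Lambda . \tag{8}$$

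Write the positive square roots at the two ends of the ray as $R_\pm={\cal M}(\pm1)^{1/2}=R\pm X$. Put $R_0=M_0^{1/2}$ and $Z=\Lambda-X^2$. Squaring $R_\pm$ gives

$$\Gamma=\{R,X\},\qquad R^2=M_0+Z,\qquad \pm{\cal M}'(\pm1)=2\Lambda\pm\Gamma=\{R_\pm,\pm X\}+2Z . \tag{9}$$

Since $W$ is even, $W'(1)$ and $W''(1)$ equal the averages of $\pm W'(\pm1)$ and $W''(\pm1)$ over the two signs. Substitution of (9) in (8) yields

$$\begin{aligned}
W'(1)&=3\,{\rm Tr}\,RX^2+3\,{\rm Tr}\,R\Lambda,\\
W''(1)&=3\,{\rm Tr}\,RX^2+3\,{\rm Tr}\,R\Lambda+3\langle Z\rangle_{R_+}+3\langle Z\rangle_{R_-},\\
W''(0)&=\tfrac32\langle\Gamma\rangle_{R_0}+3\,{\rm Tr}\,R_0\Lambda .
\end{aligned} \tag{10}$$

Using $\Lambda=Z+X^2$ and ${\rm Tr}\,\Gamma X=2\,{\rm Tr}\,RX^2$, we arrive at the identity

$$\begin{aligned}
Q(M_0,\Gamma,\Lambda)={}&6\,{\rm Tr}(R-R_0)Z-3\left(\langle Z\rangle_{R_+}+\langle Z\rangle_{R_-}\right)\\
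&+3\left[2\,{\rm Tr}\,\Gamma X-2\,{\rm Tr}\,R_0X^2-\langle\Gamma\rangle_{R_0}\right].
\end{aligned} \tag{11}$$

**Elimination of the trilinear couplings.** The square bracket in (11) is non-positive by (7). If the maximizing matrix for $\langle Z\rangle_R$ is used as a trial matrix for both $R_+$ and $R_-$, one finds $\langle Z\rangle_{R_+}+\langle Z\rangle_{R_-}\ge2\langle Z\rangle_R$. Therefore

$$Q(M_0,\Gamma,\Lambda)\le6\,{\rm Tr}(R-R_0)Z-6\langle Z\rangle_R=Q(M_0,0,Z). \tag{12}$$

The last equality is (11) written for the unmixed matrix $M_0+s^2Z$, whose square root at $s=\pm1$ is $R$.

For an unmixed matrix it is convenient to restore the momentum integral. Let $\zeta_j>-1$ be the eigenvalues of $({\bf k}^2+M_0)^{-1/2}Z({\bf k}^2+M_0)^{-1/2}$. Since ${\cal D}\ln(1+\zeta s^2)=4\zeta^3/(1+\zeta)^2$,

$$Q(M_0,0,Z)=6\pi\int\frac{d{\bf k}}{(2\pi)^3}\sum_j\frac{4\zeta_j^3}{(1+\zeta_j)^2}. \tag{13}$$

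The function $\zeta^3/(1+\zeta)^2$ is strictly increasing for $\zeta>-1$. By the min-max principle, no $\zeta_j$ decreases when $Z$ is replaced by $\Lambda=Z+X^2$. If $\Gamma\ne0$, then $X\neq0$ and at least one $\zeta_j$ increases. Thus

$${\cal D}U_{\tilde q}\le{\cal D}U_{\tilde q}\big|_{\Gamma=0},\qquad\text{with equality only for }\Gamma=0. \tag{14}$$

Supersymmetry has not been used. Inequality (14) holds for any set of scalars with a mass matrix of the form (4) in a background of doublets.

**A bound in terms of the lightest mass parameter.** Let $M_0\ge m^2$, and let $b_j$ be the eigenvalues of $\Lambda$. The min-max principle bounds each positive eigenvalue of $(P^2+M_0)^{-1/2}\Lambda(P^2+M_0)^{-1/2}$ by the corresponding $b_j/(P^2+m^2)$. The other eigenvalues contribute non-positively to (13). It follows that

$${\cal D}U_{\tilde q}\le N_c\sum_{b_j>0}G_B(m^2,b_j),\qquad{\cal D}U_q=-2N_c\sum_qG_F(0,x_q), \tag{15}$$

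where

$$G_{B,F}(m^2,b)=\int_{B,F}\frac{4b^3}{(P^2+m^2)(P^2+m^2+b)^2}=\frac{b^3}{4\pi}\int_0^1du\,u\,S_{B,F}(m^2+ub), \tag{16}$$

$$S_{B,F}(y)=T\sum_n(\omega_n^2+y)^{-3/2}.$$

The function $G_B$ is convex in $b\ge0$, because

$$\frac{d^2}{db^2}\,\frac{b^3}{(y+b)^{3/2}}=\frac{b\,(6y^2+3yb+\frac34b^2)}{(y+b)^{7/2}}\ge0 . \tag{17}$$

## 3 Thermal evolution and the coexistence of phases

**The critical ratio of mass to temperature** is defined by $S_B(c^2T^2)=S_F(0)$, that is,

$$\sum_{n=-\infty}^{\infty}\frac1{(4\pi^2n^2+c^2)^{3/2}}=\frac{7\zeta(3)}{4\pi^3}=0.06784\ldots \tag{18}$$

The left side decreases with $c$. It equals $0.0683$ at $c=2.55$ and $0.0676$ at $c=2.56$, so $c$ lies between these values. It is shown in the Appendix that this single condition controls all field strengths:

$$S_B(m^2+y)<S_F(y)\quad\text{for all }y>0,\qquad\text{if }m\ge cT. \tag{19}$$

By (16), this implies $G_B(m^2,x)<G_F(0,x)$ for all $x>0$.

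Supersymmetry enters through the eigenvalues of $\Lambda$. In each of the following cases they are non-negative and satisfy

$$\sum_j\phi(b_j)\le2\sum_q\phi(x_q)\quad\text{for every convex function }\phi. \tag{20}$$

(a) The $D$-terms are omitted in ${\cal M}$, although they are kept in $U_0$. The number of generations, the flavor structure and the direction of $\Phi$ are arbitrary.

(b) The third generation is taken with its $D$-terms. The field $\Phi$ is neutral, with any relative phase and with ${\rm tg}\beta=|\Phi_2|/|\Phi_1|\ge1$, and $h_b\le h_t$.

(c) The third generation is taken with its $D$-terms. The field $\Phi$ has any direction with $|\Phi_2|\ge|\Phi_1|$, including the charge-breaking ones, and $h_b^2\le h_t^2/2$.

In (b) and (c) it is also assumed that $h_t^2\ge g_2^2/2$ and $g_1^2\le3g_2^2/4$, as holds for the measured couplings.

In case (a), $\Lambda={\cal Y}{\cal Y}^\dagger\oplus{\cal Y}^\dagger{\cal Y}$, where ${\cal Y}$ is the quark mass matrix. Each $x_q$ then occurs twice among the $b_j$, and (20) is an equality. Cases (b) and (c) are treated in the Appendix.

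**The main inequality** follows from (15), (19) and (20) with $\phi=G_B$. *In cases (a)–(c), if $M_0\ge m^2>0$ with $m\ge cT$, then at every non-tachyonic point $\Phi\neq0$*

$${\cal D}U\le-2N_c\sum_q\left[G_F(0,x_q)-G_B(m^2,x_q)\right]<0 . \tag{21}$$

The right side contains neither the trilinear couplings nor the parameters of $U_0$.

Let $\Phi$ be an extremum, with $v^2=2(|\Phi_1|^2+|\Phi_2|^2)$. The curvatures along the ray at $\Phi$ and at the origin are $m_r^2=f''(1)/v^2$ and $m_0^2=f''(0)/v^2$. Since $f'(1)=0$, inequality (21) gives

$$m_r^2+2m_0^2<0 . \tag{22}$$

Both curvatures would be non-negative if both points were local minima. *Hence the symmetric minimum never coexists with a broken minimum in the non-tachyonic region covered by (a)–(c).*

At $T=160$ GeV it is sufficient that $m_Q,m_U,m_D\ge410$ GeV, for any $m_{H^\pm}$, $A_{t,b}$ and $\mu$. The two parameter sets of [7] each contain a mass parameter of 200 GeV, considered at $T=120$–$150$ GeV, so they lie outside this condition. The association with a light squark observed there thus becomes a necessary condition for a barrier of quark-squark origin.

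**The bifurcation sets** are restricted accordingly. Suppose that on cooling the origin loses stability at $T_0$, where the loop-corrected mass parameters satisfy $\mu_1^2\mu_2^2=|\mu_{12}^2|^2$. This is set (4) of [7]. Inequality (22) is strict, so it excludes even a degenerate broken minimum while the origin is stable, including at $T_0$ itself. The sets (1)–(3) of [7], which lie at nonzero fields, can therefore contain a minimum only after the origin has become unstable.

A branch of broken minima which extends up to $T_0$ must either shrink to the origin or leave every compact subset of the non-tachyonic region. Otherwise it would have a limit point violating (22). Thus there is no discontinuous transition from the symmetric phase to a minimum of (2) in the region considered.

Since ${\cal D}s^6=12$, the small-field limit of (21) also shows that the sixth-order term is negative on each of these rays when $m>cT$. A tricritical minimum of type $A_5$ at the origin needs a positive sixth-order term and is excluded.

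**The constant $c$ cannot be lowered** without information on the quartic couplings. Take case (a) with $\Gamma=0$, $M_0=m^2$ and $m<cT$, keeping the third generation only. On the ray $\Phi_1=0$, with $t=|\Phi_2|^2$,

$$U={\rm const}+a_1t+a_2t^2+a_3t^3+O(t^4),\qquad a_3=\frac{N_ch_t^6}{48\pi}\left[S_B(m^2)-S_F(0)\right]>0 . \tag{23}$$

The coefficients $a_1$ and $a_2$ can be adjusted through $\mu_2^2$ and $\lambda_2$. Choose $a_2=-\epsilon$ and $a_1=\epsilon^2/4a_3$. For small $\epsilon>0$ there are minima at $t=0$ and near $t=\epsilon/2a_3$. They are minima in the full field space if $U_0$ is even in $\Phi_1$ and gives $\Phi_1$ a large positive squared mass.

For unequal masses the condition can be relaxed. Consider the third generation in case (a), with neutral fields. The matrices $M_0$ and $\Lambda$ commute, and (14) bounds the stop term by $N_c[G_B(m_Q^2,x_t)+G_B(m_U^2,x_t)]$, and the sbottom term similarly. As shown in the Appendix, (22) then holds whenever

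$$S_B(m_Q^2)+S_B(m_U^2)\le2S_F(0),\qquad S_B(m_Q^2)+S_B(m_D^2)\le2S_F(0). \tag{24}$$

For very large $m_Q$ the threshold for $m_U$ and $m_D$ falls to about $2.0\,T$.

**Two broken minima on one ray** are also excluded for neutral fields. Consider the third generation in case (a) or (b), with $m\ge cT$, and put $t=s^2$. From the origin up to the first zero of a squark mass,

$$\frac{d^3U}{dt^3}\le\frac{N_c}{16\pi}\left[\sum_jb_j^3S_B(m^2+b_jt)-2\sum_qx_q^3S_F(x_qt)\right]<0 . \tag{25}$$

The first inequality is proved in the Appendix. The second follows from (17), (19) and (20).

Thus $dU/dt$ is strictly concave, and this part of the ray contains at most one minimum, counting the origin. Every degenerate radial extremum at $t>0$ is a fold. In the limit of one light doublet, (2) has no first-order transition between any two minima in this range. The second minimum found at $T=0$ in [10] always lay beyond the zero of a squark mass. Inequality (25) proves that along a ray this must be so.

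**Loops of other particles** add their own terms to ${\cal D}U$, and coexistence requires these terms to exceed the margin in (21). For example, if the gauge boson term $-ETv^3$ is added to (2), coexistence implies

$$0\le m_r^2+2m_0^2<3ETv . \tag{26}$$

The weak perturbative barrier of the Standard Model therefore remains possible. The squark thresholds can influence the strength of such a transition through the quartic coupling, as discussed in [7]. No bound on $v(T_c)/T_c$ is claimed here.

## 4 Summary

The finite-temperature threshold corrections of squarks have been bounded at all operator dimensions simultaneously. By (14), trilinear couplings always reduce the combination of curvatures on which the coexistence of the symmetric and broken phases depends. For squark mass parameters above $2.56\,T$ the quark loop makes this combination negative, see (21), and the quark-squark sector cannot support a first-order transition from the symmetric phase. This holds for every charged Higgs mass and for complex $A_{t,b}$ and $\mu$. The constant is optimal among conditions that do not involve the quartic couplings.

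The analysis is restricted to one loop and to vanishing squark condensates. Gauge boson, Higgs boson and chargino loops have not been bounded. Transitions between two broken minima with different directions in field space are not excluded.

## 5 Appendix

**Comparison of the Matsubara sums.** At $T=0$ both sums become $1/\pi y$, and (19) is immediate. For $T>0$ put $q=\exp(-4\pi^2T^2\tau)$. The proper-time representation gives

$$S_F(y)-S_B(m^2+y)=\frac{2T}{\sqrt\pi}\int_0^\infty d\tau\,\tau^{1/2}e^{-\tau y}\,\theta_2(q)\left[1-e^{L(\tau)}\right],\qquad L=\ln\frac{\theta_3(q)}{\theta_2(q)}-m^2\tau .$$

Here $\theta_2=\sum_nq^{(n+1/2)^2}$ and $\theta_3=\sum_nq^{n^2}$. We use the classical identities [13]

$$q\frac{d}{dq}\ln\frac{\theta_2}{\theta_3}=\frac14\theta_4^4,\qquad\theta_4=\prod_{n\ge1}\frac{1-q^n}{1+q^n}.$$

They show that $L'=\pi^2T^2\theta_4^4-m^2$ increases with $\tau$, starting from $-m^2$. Moreover $L(0^+)=0$. So $L$ is negative at small $\tau$ and changes sign at most once.

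If $L$ does not change sign, the integral is positive. If it changes sign at $\tau_0$, then replacing $e^{-\tau y}$ by $e^{-\tau_0y}$ lowers the integrand on both sides of $\tau_0$. For $y>0$ this gives

$$S_F(y)-S_B(m^2+y)>e^{-\tau_0y}\left[S_F(0)-S_B(m^2)\right].$$

The right side is non-negative for $m\ge cT$, which proves (19).

For (24), replace $e^{-m^2\tau}$ by $\frac12(e^{-m_Q^2\tau}+e^{-m_U^2\tau})$, and likewise for $m_D$. The logarithm of this average is convex, so $L$ remains convex and the same argument applies.

**Eigenvalues of $\Lambda$ with $D$-terms.** Let $K_i=\Phi_i^\dagger\Phi_i$, $d=K_2-K_1\ge0$ and $\varepsilon=g_1^2d/3$. The quark mass matrix is ${\cal Y}=(h_t\,i\sigma_2\Phi_2^*,\ h_b\Phi_1)$. The standard Higgs-squark potential [7, 14] gives the doublet and singlet blocks

$$\Lambda_L={\cal Y}{\cal Y}^\dagger+\frac{g_2^2}{2}\left(\Phi_2\Phi_2^\dagger-\Phi_1\Phi_1^\dagger-\frac d2\right)+\frac\varepsilon4,\qquad\Lambda_R={\cal Y}^\dagger{\cal Y}+{\rm diag}\left(-\varepsilon,\frac\varepsilon2\right).$$

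Let $x_1\ge x_2$ be the eigenvalues of ${\cal Y}^\dagger{\cal Y}$. Then ${\rm Tr}\,\Lambda=2(x_1+x_2)$. A convex function lies below its chord, so (20) follows once all $b_j$ are shown to lie in $[x_2,x_1]$.

In case (b) the eigenvalues are

$$x_t-\left(\tfrac14g_2^2-\tfrac1{12}g_1^2\right)d,\qquad x_t-\tfrac13g_1^2d,\qquad x_b+\left(\tfrac14g_2^2+\tfrac1{12}g_1^2\right)d,\qquad x_b+\tfrac16g_1^2d .$$

Each shift is directed into the interval and is at most $g_2^2d/2$. The length of the interval is $x_t-x_b\ge h_t^2d\ge g_2^2d/2$, which proves the claim.

In case (c) write $\Phi_i\Phi_i^\dagger=(K_i+{\bf n}_i\cdot\boldsymbol\sigma)/2$, with $|{\bf n}_i|=K_i$. Put ${\bf u}=h_t^2{\bf n}_2-h_b^2{\bf n}_1$ and ${\bf w}={\bf n}_2-{\bf n}_1$. Then $x_1-x_2=|{\bf u}|$, and the eigenvalues of $\Lambda_L$ are

$$\tfrac12(x_1+x_2)+\tfrac14\varepsilon\pm\tfrac12|{\bf u}'|,\qquad{\bf u}'={\bf u}-\tfrac12g_2^2{\bf w}.$$

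They lie in the interval if $|{\bf u}|-|{\bf u}'|\ge\varepsilon/2$. One has

$${\bf u}^2-{\bf u}'^2=\frac{g_2^2}2\left[\left(h_t^2+h_b^2-\frac{g_2^2}2\right){\bf w}^2+(h_t^2-h_b^2)(K_1+K_2)d\right]\ge\frac{g_2^2h_t^2}4(K_1+K_2)d .$$

Also $|{\bf u}|+|{\bf u}'|\le2|{\bf u}|\le2h_t^2(K_1+K_2)$. Therefore $|{\bf u}|-|{\bf u}'|\ge g_2^2d/8\ge\varepsilon/2$.

For the singlet block, ${\cal Y}^\dagger{\cal Y}-x_2$ is non-negative and has rank at most one. Its diagonal elements are $p_1=h_t^2K_2-x_2$ and $p_2=h_b^2K_1-x_2$. It follows that

$$\det(\Lambda_R-x_2)=\frac\varepsilon2(p_1-2p_2-\varepsilon),\qquad\det(x_1-\Lambda_R)=\frac\varepsilon2(2p_1-p_2-\varepsilon).$$

Since $p_1-2p_2\ge h_t^2d\ge\varepsilon$, both determinants and all diagonal elements of these two matrices are non-negative. Hence $x_2\le\Lambda_R\le x_1$.

**The third derivative.** For neutral fields ${\cal M}+\omega_n^2$ splits into $2\times2$ blocks. A block has diagonal elements $\alpha_i=a_i+b_it$, with $a_i\ge m^2+\omega_n^2$, and an off-diagonal element of squared modulus $\xi t$. We take $b_i>0$, since zero values follow by continuity.

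Let $\sigma$ and $\rho$ be the sum and the product of the two masses, so that

$$\rho^2=\alpha_1\alpha_2-\xi t,\qquad\sigma^2=\alpha_1+\alpha_2+2\rho,\qquad W=\sigma^3-3\sigma\rho .$$

Primes now denote $d/dt$. Put $b=b_1+b_2$, $\delta=|b_1-b_2|$ and $u=2\sigma\sigma'=b+2\rho'$. The relation $(\rho^2)''=2b_1b_2$ gives $u'=(2bu-u^2-\delta^2)/2\rho$. Successive differentiation yields

$$W'=\frac32\left(b\sigma-\frac{\rho u}\sigma\right),\qquad W''=\frac34\left(\frac{\delta^2}\sigma+\frac{\rho u^2}{\sigma^3}\right),$$

$$-\frac83W'''=H(u)\equiv\frac1{\sigma^3}\left[\left(1+\frac{3\rho}{\sigma^2}\right)u^3-3bu^2+3\delta^2u\right]. \tag{27}$$

Each frequency contributes $N_cTH/16\pi$ to $U'''$. The first inequality in (25) therefore follows from

$$H\le H_0\equiv b_1^3\alpha_1^{-3/2}+b_2^3\alpha_2^{-3/2}, \tag{28}$$

where $H_0$ is the value of $H$ at $\xi=0$. The proof of (28) has three steps.

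(i) *An upper limit on $u$.* Label the fields so that $z_0=\alpha_1/b_1\le\alpha_2/b_2$. The determinant of the block at $t-z$ is

$$(\alpha_1-b_1z)(\alpha_2-b_2z)+\xi(z-t)=\rho^2-2\rho\rho'z+b_1b_2z^2 .$$

It is positive for $0\le z\le t$ by assumption. For $t\le z\le z_0$ both terms on the left are non-negative. Define

$$z_*=\min\left(z_0,\ \rho/\sqrt{b_1b_2}\right),\qquad c_1=\sqrt{b_1z_*},\qquad c_2=\rho/c_1,\qquad y_i=b_i/c_i .$$

Then $e_i=\alpha_i-c_i^2\ge0$ and $y_1/c_1\ge y_2/c_2$, with equality in the latter if $e_1>0$. Non-negativity of the determinant at $z_*$ gives

$$u\le u_*=(c_1+c_2)(y_1+y_2).$$

At fixed $\sigma$ and $\rho$, the cubic $H(u)$ has a positive leading coefficient. Its maximum on $u\le u_*$ is therefore reached at a stationary point or at $u_*$.

(ii) *Stationary points.* There $(1+3\rho/\sigma^2)u^2=2bu-\delta^2$, so

$$\sigma^3H=u(2\delta^2-bu)\le\delta^4/b\le\max_i b_i^3 .$$

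Since $\sigma^2\ge\alpha_i$ for both $i$, (28) holds at such points.

(iii) *The end point.* Choose units with $c_1+c_2=1$, so that $\sigma^2=1+e_1+e_2$. For an unmixed block with diagonal elements $c_i^2$, the expression (27) has $\sigma=1$ and $u=u_*$, and it equals $y_1^3+y_2^3$. Comparing with that block,

$$\sigma^3H(u_*)=y_1^3+y_2^3-3c_1c_2(1-\sigma^{-2})(y_1+y_2)^3 .$$

Apply $w^{-3/2}\ge1-\frac32(w-1)$ with $w=\alpha_i/(c_i^2\sigma^2)$ to each term of $H_0$. The result is

$$\sigma^3\left[H_0-H(u_*)\right]\ge\frac3{2\sigma^2}\sum_ie_i\left(C-\frac{y_i^3}{c_i^2}\right),\qquad C=y_1^3+y_2^3+2c_1c_2(y_1+y_2)^3 .$$

From $y_1\ge y_2c_1/c_2$ one obtains $C\ge y_2^3(1-c_1c_2)/c_2^3\ge y_2^3/c_2^2$. For $i=1$, either $e_1=0$, or $y_1/c_1=y_2/c_2$ and the same estimate holds with the indices exchanged. Both terms of the sum are non-negative, which completes the proof of (28).
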